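# Coset invariants of 3-manifolds are not determined by quantum group invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu constructed 3-manifold invariants from coset conformal field theories and suggested that they are new when the coset has fixed points to resolve. We prove this in a strong form. There are two closed aspherical 3-manifolds which have the same Witten–Reshetikhin–Turaev invariant for every simply connected compact group at every level, but are distinguished by every standard coset with a resolved fixed point of order at least three. The same cosets detect the orientation of links, which no quantum group invariant does. For cyclic identification groups we prove the converse. For $SU(N)_{k+l}\subset SU(N)_k\times SU(N)_l$ the condition is exactly $\gcd(N,k,l)\ge3$, and it holds exactly when the diagonal modular invariant of the coset is unphysical.

## Introduction

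This paper concerns the 3-manifold invariants $\tau_{G/H}$ attached in [X] to a coset $H\subset G_k$. Its purpose is to decide whether they contain information missing from the invariants $\tau_G$ of simply connected compact groups (cf. [RT], [Tu]).

The invariants $\tau_G$ share a blind spot. The Chevalley automorphism of $G$ carries each representation to its dual, so the link invariants do not change when all components are reversed (cf. [Ku], [Li]). Consequently $\tau_G$ is unchanged by certain regluings along tori. Mutations were used in [KB], [Lk] and [Ro] to construct different 3-manifolds with equal invariants. Finite groups can detect orientation (cf. [Ku]), but cosets of connected groups seem unlikely to do so. Indeed, for diagonal cosets, Th. B of [X] factors the link invariants colored by the coset representations $(i,\alpha)$ into link invariants of $G$ and $H$.

The evidence in [X] that $\tau_{G/H}$ is finer comes from manifolds such as $\mathbb RP^3$, on which $\tau_G\overline{\tau_H}$ can vanish while $\tau_{G/H}$ does not. For cosets with fixed points, §3.6 of [X] finds no relation between the two invariants and leaves the matter open. We compare a single coset invariant with the entire family of invariants of simply connected groups, at all levels.

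The mechanism is visible for $SU(3)_6\subset SU(3)_3\times SU(3)_3$. The coset representation $(\mathbf 8,\mathbf 8;\mathbf{27})$ is fixed by the identification group $\mathbb Z_3$ and splits into three sectors. The dual group rotates these sectors. Duality commutes with the rotation, so each sector is self-dual. The Chevalley automorphism inverts $\mathbb Z_3$, so it exchanges two of them. It therefore no longer implements duality. We construct a link whose invariant computes the rotation, while the reversed link computes the inverse rotation. Doubling a link exterior in two ways then gives closed manifolds $M_\pm$ with
$$
\tau_K(M_+)=\tau_K(M_-)\ \text{ for all simply connected }K\text{ and all levels},\qquad
|\tau_{G/H}(M_-)|<|\tau_{G/H}(M_+)|.
$$

Related work concerns modular invariants and autoequivalences. Sousa and Schellekens [SS] found by computer that some automorphism invariants of extended WZW models appear to be unphysical. Davydov [Da] gave finite group doubles in which no autoequivalence implements duality. Edie-Michell [EM] determined the braided autoequivalences of the simple current extensions of $SU(N)_k$, where the same dihedral symmetry appears. Our link is modelled on the torus diagram that computes the modular invariant of a Frobenius algebra (cf. [BEK], [FRS]). Links containing a Hopf link were used to study non-invertibility, by other methods, in [Fi].

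The principal results are Th. A, Th. B and formula (1.4.1). We assume throughout that cosets satisfy the finiteness hypotheses of Th. A of [X], and we do not address the conjecture that all cosets do. The diagonal cosets of type $A$ satisfy them, so for these our results are unconditional.

The paper is arranged as follows. In §1.1 to §1.3 we collect what is needed about mutation, simple currents and coset categories. In §1.4 we evaluate the link, and in §1.5 we prove Th. A. In §2 we prove the converse, Th. B. In §3 we apply these results to diagonal cosets, larger families of manifolds, knots and modular invariants. We also treat diagonal cosets of $SU(2)$ by a different mutation, and end with a question.

## §1. Link orientation from cosets

### §1.1 Modular categories and mutation

We write $\bar x$ for the dual of an object, $d(x)$ for its dimension, and $\langle x,y\rangle$ for $\dim\mathrm{Hom}(x,y)$. The invariant of a framed oriented link $L$ with coloring $x=(x_1,\dots,x_n)$ is $L(x)$. It extends multilinearly to formal sums of objects, and the invariant of the reversed link is $L(\bar x)$. The invariants $S_{xy}$ of the Hopf link form an invertible matrix, with $S_{\bar x\bar y}=S_{xy}$. The invariant $\tau$ is normalized to be multiplicative under connected sum.

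Following [Da], a ribbon autoequivalence $\kappa$ is *dualising* if $\kappa(x)\cong\bar x$ for all $x$. If $K$ is a simply connected compact group, the Chevalley automorphism induces one on the modular category $C(K)$ at each level.

Let $M$ be a closed oriented 3-manifold, and let $W\subset M$ be a compact connected 3-dimensional submanifold bounded by tori. A *toral mutation* cuts out $W$ and reglues it by $-I\in SL_2(\mathbb Z)$ on every boundary torus. For a link $L$ with exterior $E$, let $M_+(L)$ be the double of $E$, and let $M_-(L)$ be its mutant along $E$.

**Lemma 1.1.1.** *Fix a modular category.*

1. *If it has a dualising autoequivalence, then $L(\bar x)=L(x)$ for all $L$ and $x$.*
2. *If $L(\bar x)=L(x)$ for all $L$ and $x$, then $\tau$ is unchanged by toral mutation.*
3. *If the category is unitary, then $\tau(M_+(L))\ne0$ and*
$$
\frac{\tau(M_-(L))}{\tau(M_+(L))}=\frac{\sum_xL(\bar x)\overline{L(x)}}{\sum_x|L(x)|^2},\tag{1.1.1}
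$$
*where $x$ runs over the simple colorings. If $L(\bar x)\ne L(x)$ for some $x$, this ratio lies in $(-1,1)$.*

*Proof.* Ad (1). Ribbon equivalences preserve link invariants.

Ad (2). We use the TQFT of Chap. IV of [Tu]. It assigns a vector $v$ to $W$ and a covector $v'$ to its complement. Fill $\partial W$ with solid tori. Up to a common factor, the coordinates $v(x)$ are the invariants of the filled manifold with the cores colored by $x$. The map $-I$ extends over a solid torus, reversing the core and preserving its framing. It therefore acts by $(Cv)(x)=v(\bar x)$.

The invariants of $M$ and its mutant are $\eta\,v'(v)$ and $\eta\,v'(Cv)$, with the same $\eta\neq0$. Indeed, the gluing anomaly is determined by Maslov indices of Lagrangian subspaces of $H_1(\partial W;\mathbb R)$, and $-1$ preserves every subspace.

Present the filled manifold by surgery on a link in $S^3$. The surgery color $\sum_b d(b)b$ is self-dual, so the hypothesis gives $Cv=v$.

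Ad (3). Take $W=E$. Then $v(x)$ is a fixed nonzero multiple of $L(x)$, and by unitarity $v'$ is the adjoint of $v$. This gives (1.1.1). Since $C$ is a unitary involution, the ratio lies in $(-1,1)$ unless $Cv=\pm v$. The minus sign is impossible, because $L(1,\dots,1)=1$. $\square$

### §1.2 Simple current quotients

Let $\mathcal D$ be a unitary modular category. If $z$ is invertible and $x$ is simple, their double braiding is a scalar $m(z,x)$. It is a character in $z$, and $m(z,x'')=m(z,x)m(z,x')$ whenever $x''$ occurs in $x\otimes x'$.

Let $Z$ be a group of invertible objects with trivial twists. A simple object $x$ is *neutral* if $m(z,x)=1$ for all $z\in Z$. The neutral objects span a subcategory $\mathcal D^0$. Its modularization $\mathcal D/Z$ is the category of local modules over the algebra $\bigoplus_{z\in Z}z$. We use the following facts (cf. [Br], [M1]).

* The category $\mathcal D/Z$ is unitary and modular. There is a ribbon functor $F:\mathcal D^0\to\mathcal D/Z$, and every simple object is a summand of $F(x)$ for some neutral simple $x$.
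* There is a $Z$-grading, compatible with composition and tensor products,
$$
\mathrm{Hom}(Fx,Fx')=\bigoplus_{z\in Z}\mathrm{Hom}(x,x'\otimes z).\tag{1.2.1}
$$
The morphisms of trivial degree are those of the form $F(f)$. There is an isomorphism $t_z:F(z)\to1$ of degree $z$.
* Each character $\chi\in\hat Z$ defines a ribbon autoequivalence which fixes every $F(x)$ and multiplies morphisms of degree $z$ by $\chi(z)$. For simple $x$, the group $\hat Z$ is transitive on the classes of simple summands of $F(x)$.

Suppose the stabilizer $Z_x=\{z:z\otimes x\cong x\}$ of a neutral simple object is cyclic of order $r$. By (1.2.1), $\mathrm{End}(Fx)\cong\mathbb C[u]/(u^r-1)$, where the degree of $u$ generates $Z_x$. So $F(x)$ has $r$ inequivalent summands, and $\chi$ fixes one of them if and only if it is trivial on $Z_x$.

We say that $\mathcal D/Z$ has a *resolved fixed point of order at least three* if
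$$
\chi^2X\not\cong X\quad\text{for some simple }X\text{ and some }\chi\in\hat Z.\tag{1.2.2}
$$
For cyclic $Z$, this says exactly that $|Z_x|\ge3$ for some neutral simple $x$.

### §1.3 Standard cosets

Let $H\subset G_k$ satisfy the hypotheses of Th. A of [X]: the nets of $G$ and $H$ are completely rational and the coset is cofinite. Then $C(G)$, $C(H)$ and $C(G/H)$ are unitary modular categories. For simply connected groups, these categories of sectors agree with the usual categories of integrable modules (cf. [Wa], [Gu]).

As in [X], $(i,\alpha)$ denotes the coset representation on the multiplicity space of $\alpha$ in $i$, and $exp$ is the set of labels for which it is nonzero. We call the coset *standard* if, whenever $(i,\alpha)$ contains the vacuum,

* $d(i)=d(\alpha)=1$, and
* $i=1$ implies $\alpha=1$.

The first condition excludes the "Maverick" cosets. The second says that the net of $H$ equals its double commutant. Put $\mathcal D=C(G)\boxtimes C(H)^{\rm rev}$, where rev reverses the braiding. The *identification group* is
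$$
Z=\{\,i\boxtimes\bar\alpha:(i,\alpha)\text{ contains the vacuum}\,\}.
$$
The next statement is the coset theorem of [FFRS] in our setting. We include a short derivation.

**Proposition 1.3.1.** *For a standard coset, $Z$ is a group with trivial twists, and it projects injectively to both factors of $\mathcal D$. There is a ribbon equivalence $C(G/H)\simeq\mathcal D/Z$. A label $(i,\alpha)$ lies in $exp$ if and only if $i\boxtimes\bar\alpha$ is neutral, and it then corresponds to $F(i\boxtimes\bar\alpha)$.*

*Proof.* Write $\mathcal C=C(G/H)$. The net of $G$ defines a connected étale algebra $B$ in $\mathcal C\boxtimes C(H)$, whose local modules form $C(G)$ (cf. [BKL]). By Cor. 3.30 of [DMNO], the center of the category of all $B$-modules is $\mathcal C\boxtimes\mathcal D^{\rm rev}$. By Frobenius reciprocity, its canonical Lagrangian algebra $\Lambda$ contains $X\boxtimes(\bar i\boxtimes\alpha)$ with multiplicity $\langle X,(i,\alpha)\rangle$.

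Thus $\Lambda\cap\mathcal C=1$, and $A=\Lambda\cap\mathcal D^{\rm rev}$ is a connected étale algebra with invertible summands. Hence $A=\bigoplus_{z\in Z}z$, and $Z$ is a group with trivial twists.

By Th. 3.6 of [DNO], $\Lambda=\bigoplus_X\bar X\boxtimes\phi(X)$, where $\phi$ is a braided equivalence from a fusion subcategory $\mathcal C_1\subset\mathcal C$ onto a subcategory of $\mathcal D/Z$. We have $d(\Lambda)=|Z|\dim\mathcal C_1$ and $d(\Lambda)^2=\dim\mathcal C\dim\mathcal D$. Therefore $(\dim\mathcal C_1)^2=\dim\mathcal C\cdot\dim(\mathcal D/Z)$, and neither subcategory is proper. The equivalence is ribbon because all dimensions are positive. Comparing multiplicities in $\Lambda$ proves the last assertion.

The projection of $Z$ to $C(G)$ is injective by definition. The other projection is injective because $\langle1,(i,1)\rangle=\dim\mathrm{Hom}_B(B,i)=\delta_{i,1}$. $\square$

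**Lemma 1.3.2.** *Let $\mathcal D=\mathcal D_1\boxtimes\mathcal D_2$ with $\mathcal D_1=C(G)$, and suppose that $Z$ projects injectively to both factors. Write its elements as $z=z_1\boxtimes z_2$. If $w\in Z$ has order at least three, there is a neutral simple object $y\boxtimes a$ such that $m(w_2,a)^2\ne1$ and*
$$
z_1\otimes y\not\cong y\quad\text{for all }z\in Z\setminus\{1\}.\tag{1.3.1}
$$

*Proof.* The component of $w_1$ in some simple factor of $G$ has order at least three. By [Fu], this factor is $SU(n)$ with $n\ge3$, or $Spin(4n+2)$, or $E_6$. Its invertible objects form its cyclic center, which acts simply transitively on the special nodes of the affine Dynkin diagram.

Let $\Lambda_j$ correspond to the defining, half-spin or 27-dimensional representation respectively. If the factor has level $k$, take $y=(k-1)\Lambda_0+\Lambda_j$ on this factor and the vacuum on the others. A nontrivial central element fixing $y$ would exchange the nodes $0$ and $j$, and so have order two. But the element carrying $0$ to $j$ generates the center. This proves (1.3.1).

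The monodromy with $y$ is the central character of $\Lambda_j$, which is faithful. Hence $m(w_1,y)^2\ne1$.

The characters $z\mapsto m(z_2,a)$, for $a$ simple, form a subgroup of $\hat Z$. They separate the points of $Z$, since $\mathcal D_2$ is modular and $z\mapsto z_2$ is injective. So they exhaust $\hat Z$. Choose $a$ with $m(z_2,a)=m(z_1,y)^{-1}$ for all $z$. $\square$

### §1.4 A link with five components

Let $T\subset S^3$ be the Heegaard torus. Let $\Delta\subset T$ be a small disc, and view $\Sigma=T\setminus\mathrm{int}\,\Delta$ as a disc with two bands attached. The link $L_0$ has the following components, each with framing zero.

* $K_1$ and $K_2$ are the cores of the two solid tori. They form the Hopf link.
* $K_3=\partial\Delta=\partial\Sigma$.
* $K_4$ and $K_5$ encircle the two bands. Each bounds a thin disc which meets $\Sigma$ in an arc across its band and misses the other three components besides $K_3$.

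Choose an arc $\gamma$ from $K_1$ to $K_2$ which meets $T$ once, at the center of $\Delta$, and misses the two thin discs. Orient $K_3$ as a positive meridian of $\gamma$. Its framing is the one given by $T$.

Now let $\mathcal D=\mathcal D_1\boxtimes\mathcal D_2$. Let $\mathcal K\subset\mathcal D_1$ be the centralizer of $\{z_1:z\in Z\}$, and put
$$
\Omega=\sum_{u\in\mathcal K\text{ simple}}d(u)\,F(u\boxtimes1).
$$
This is a self-dual combination of objects of $\mathcal D/Z$.

**Proposition 1.4.1.** *Let $y\boxtimes a$ be a neutral simple object satisfying (1.3.1). Put $Y=F(y\boxtimes a)$ and $\chi_a(z)=m(z_2,a)$. Then for all simple $X,X'\in\mathcal D/Z$,*
$$
L_0(X,X',Y,\Omega,\Omega)=c\,S_{\chi_aX,\,X'},\qquad c=\frac{d(a)(\dim\mathcal K)^2}{d(y)}.\tag{1.4.1}
$$

*Proof.* Write $X$ and $X'$ as the images of idempotents $p\in\mathrm{End}(Fx)$ and $p'\in\mathrm{End}(Fx')$, with $x,x'$ simple. Coloring $K_1$ by $X$ is the same as coloring it by $Fx$ and inserting a coupon $p$, and likewise for $K_2$.

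Decompose $p=\sum p_z$ and $p'=\sum p'_z$ by degree. A closed diagram of nontrivial total degree vanishes, since $\mathrm{End}(1)$ has trivial degree. So the left side of (1.4.1) is $\sum_z\ell_z$, where $\ell_z$ is the value with coupons $p_z$ and $p'_{z^{-1}}$. Let $h_z$ be the value of $K_1\cup K_2$ alone with the same coupons. The object $\chi_aX$ is the image of $\sum\chi_a(z)p_z$, so
$$
S_{\chi_aX,X'}=\sum_z\chi_a(z)h_z.
$$
It is therefore enough to show that $\ell_z=c\,\chi_a(z)h_z$.

By (1.2.1) there are morphisms $f:x\to x\otimes z$ and $f':x'\otimes z\to x'$ with
$$
p_z=(1\otimes t_z)F(f),\qquad p'_{z^{-1}}=F(f')(1\otimes t_z^{-1}).
$$
The coupon $t_z$ is a free end of a strand colored $F(z)$. Pull it along $\gamma$ and cancel it against $t_z^{-1}$. Do this in the same way for $\ell_z$ and for $h_z$.

Both diagrams are now images under $F$ of $\mathcal D^0$-colored ribbon graphs, in which $\gamma$ is an edge colored $z$. The spaces containing $f$ and $f'$ have dimension at most one, so $f$ and $f'$ are pure tensors. Each graph therefore evaluates to the product of its values in $\mathcal D_1$ and $\mathcal D_2$. We remove $K_3,K_4,K_5$ in each factor separately.

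In $\mathcal D_2$, the components $K_4$ and $K_5$ have the trivial color and can be erased. The component $K_3$, colored $a$, bounds $\Delta$, which meets the rest of the graph in one point of $\gamma$. Removing $K_3$ gives the factor $d(a)\chi_a(z)$.

In $\mathcal D_1$ we use Lemma 2.13 and Th. 3.2 of [M2]. A circle colored $\sum_{u\in\mathcal K}d(u)u$ around a simple strand acts as $\dim\mathcal K$ if the strand centralizes $\mathcal K$, and as zero otherwise. Moreover, the simple objects centralizing $\mathcal K$ are exactly the $z_1$.

Each of $K_4,K_5$ encircles the two edges of a band, that is, the object $y\otimes\bar y$. By (1.3.1), the only $z_1$ occurring in $y\otimes\bar y$ is the unit. So each circle acts as $\dim\mathcal K$ times the projection onto the unit: it cuts its band and contributes $\dim\mathcal K/d(y)$. After both cuts, $K_3$ has become the boundary of a disc in $\Sigma$. This disc misses $K_1\cup K_2\cup\gamma$, so its boundary contributes $d(y)$.

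The product of these factors is $c\,\chi_a(z)$. $\square$

### §1.5 Closed manifolds distinguished by cosets

By [My] we may add one component to $L_0$ to obtain a hyperbolic link $L_1$. Fix such a link and put $M_\pm=M_\pm(L_1)$. Each of these manifolds consists of two hyperbolic pieces glued along incompressible tori, so it is aspherical. Neither depends on a coset.

**Theorem A.**

1. *For every modular category with a dualising autoequivalence, $\tau(M_+)=\tau(M_-)$. In particular this holds for every simply connected compact group at every level.*
2. *Let $H\subset G_k$ be any standard coset with a resolved fixed point of order at least three. Then some coloring by irreducible coset sectors distinguishes $L_0$ from its reverse, and*
$$
|\tau_{G/H}(M_-)|<|\tau_{G/H}(M_+)|.
$$

*Proof.* Ad (1). Apply (1) and (2) of Lemma 1.1.1.

Ad (2). Identify $C(G/H)$ with $\mathcal D/Z$ by Prop. 1.3.1. Take $X$ as in (1.2.2), and let $P\subset\hat Z$ be its stabilizer. The group $\hat Z/P$ has an element of order at least three. Its dual group $P^\perp\subset Z$ therefore has such an element $w$.

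Lemma 1.3.2 gives $y\boxtimes a$ with $\chi_a(w)^2\ne1$. Thus $\chi_a^2\notin P$, and $\chi_aX\not\cong\chi_a^{-1}X$.

The object $\bar y\boxtimes\bar a$ also satisfies the hypotheses of Prop. 1.4.1, with the same constant $c$ and with $\chi_{\bar a}=\chi_a^{-1}$. Autoequivalences commute with duality, so
$$
L_0(X,X',Y,\Omega,\Omega)-L_0(\bar X,\bar X',\bar Y,\Omega,\Omega)
=c\,\bigl(S_{\chi_aX,X'}-S_{\chi_a^{-1}X,X'}\bigr).
$$
Distinct rows of the invertible matrix $S$ are different, so the right side is nonzero for some $X'$. Since $\Omega$ is self-dual, multilinearity gives a simple coloring $x$ with $L_0(x)\ne L_0(\bar x)$.

Coloring the added component by $1$ gives the same inequality for $L_1$. Now apply (3) of Lemma 1.1.1. $\square$

The proof applies to any $\mathcal D/Z$ as in Lemma 1.3.2 which satisfies (1.2.2). One example is $C(SU(3)_3)\boxtimes C(SU(3)_3)$ modulo the diagonal $\mathbb Z_3$, with the fixed point $\mathbf 8\boxtimes\mathbf 8$. So Chern–Simons theory with a connected compact gauge group can also detect the orientation of links.

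## §2. Existence of dualising autoequivalences

We now show that, when $Z$ is cyclic, fixed points of order two cause no such obstruction. In this section $\mathcal D$ is a finite product of categories $C(K)$ and $C(K)^{\rm rev}$, with each $K$ simple and simply connected.

### §2.1 A fusion coefficient

**Lemma 2.1.1.** *For any simple $x,x'\in\mathcal D$ there is a simple $v$ with $\langle v\otimes x,x'\rangle=1$.*

*Proof.* It suffices to treat one factor, of level $k$. Let $v$ be the dominant weight in the Weyl orbit of $x'-x$. For every positive long root $\beta$, both $(x,\beta^\vee)$ and $(x',\beta^\vee)$ lie in $[0,k]$. Hence $v$ is integrable at level $k$.

The Kac–Walton formula (cf. [Wl]) gives
$$
\langle v\otimes x,x'\rangle=\sum_w\det(w)\,\mathrm{mult}_v\bigl(w(x'+\rho)-(x+\rho)\bigr),
$$
where $w$ runs over the affine Weyl group of level $k+h^\vee$. Both $x+\rho$ and $x'+\rho$ lie in the interior of the fundamental alcove. Reflection in a wall separating two points strictly decreases their distance. So for $w\ne1$ the argument of $\mathrm{mult}_v$ has length greater than $|x'-x|=|v|$, and it is not a weight of $v$. The term $w=1$ is the multiplicity of an extremal weight, which is $1$. $\square$

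### §2.2 The converse of Theorem A

**Proposition 2.2.1.** *If $Z$ is cyclic and $|Z_x|\le2$ for every neutral simple $x$, then $\mathcal D/Z$ has a dualising autoequivalence.*

*Proof.* A dualising autoequivalence $\kappa$ of a modular category preserves every group $Z$ of invertible objects. It therefore induces an autoequivalence $\kappa'$ of the quotient, with $\kappa'F\cong F\kappa$. If $Z$ acts freely on the neutral simple objects, every simple object of the quotient is some $F(x)$, and $\kappa'$ is dualising. Since $\mathcal D$ has a dualising autoequivalence, this settles the case of odd $|Z|$.

Next let $Z=\{1,J\}$, and let $\chi$ be its nontrivial character. For a neutral fixed point $x$ we have $F(x)=x_+\oplus x_-$, and $\chi$ exchanges the two summands. The map $\pi(X)=\overline{\kappa'X}$ is an automorphism of the fusion ring which fixes every $F(x)$. So it either fixes or exchanges $x_+$ and $x_-$.

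Let $x'$ be another neutral fixed point, and take $v$ from Lemma 2.1.1. Then $v$ is neutral, and $\langle F(v)F(x),F(x')\rangle=2$ by (1.2.1). Applying $\chi$ shows that
$$
\langle F(v)x_+,F(x')\rangle=\langle F(v)x_-,F(x')\rangle=1.
$$
Thus exactly one summand of $F(x')$ occurs in $F(v)x_+$, and the other occurs in $F(v)x_-$. It follows that $\pi$ exchanges $x_\pm$ if and only if it exchanges $x'_\pm$. Hence $\kappa'$ or $\chi\kappa'$ is dualising.

Finally let $|Z|$ be even, with subgroup $Z_0$ of order two. Then $\mathcal D/Z=(\mathcal D/Z_0)/(Z/Z_0)$. Suppose that $z\in Z$ fixes a neutral simple object of $\mathcal D/Z_0$ lying over $x$. Then $x$ is neutral for $Z$, and $z\otimes x$ lies in the $Z_0$-orbit of $x$. Since $Z_x\subset Z_0$, we get $z\in Z_0$. So the second quotient is by a free action, and the first paragraph applies. $\square$

**Theorem B.** *Let $H\subset G_k$ be a standard coset, with $H$ semisimple and simply connected and with cyclic identification group. The following are equivalent:*

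1. *every label in $exp$ has a stabilizer of order at most two;*
2. *$C(G/H)$ has a dualising autoequivalence;*
3. *no coloring by coset sectors distinguishes a link from its reverse;*
4. *$\tau_{G/H}$ is unchanged by every toral mutation;*
5. *$\tau_{G/H}(M_+)=\tau_{G/H}(M_-)$.*

*Proof.* By Prop. 1.3.1 and Prop. 2.2.1, (1) implies (2). By Lemma 1.1.1, (2) implies (3) and (3) implies (4). Statement (5) is a case of (4), and it implies (1) by Th. A. $\square$

## §3. Applications

### §3.1 Diagonal cosets of type A

Let $H=SU(N)_{k+l}\subset G=SU(N)_k\times SU(N)_l$. By §3.6 of [X], this coset satisfies the finiteness hypotheses, and $(\lambda,\mu;\nu)\in exp$ exactly when $\lambda+\mu-\nu$ lies in the root lattice. The labels containing the vacuum form the orbit of the vacuum label under simultaneous rotation of the three affine Dynkin diagrams. So the coset is standard, with $Z=\mathbb Z_N$.

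**Corollary 3.1.1.** *The conditions of Th. B hold for this coset if and only if $\gcd(N,k,l)\le2$. If $\gcd(N,k,l)\ge3$, then $\tau_{G/H}$ is not a function of the invariants of all simply connected compact groups at all levels.*

*Proof.* If a rotation of order $r$ fixes a weight, then $r$ divides both $N$ and the level. Conversely, let $r=\gcd(N,k,l)$ and $\varpi=\sum_{s=0}^{r-1}\Lambda_{sN/r}$. The label
$$
\Bigl(\tfrac kr\varpi,\ \tfrac lr\varpi;\ \tfrac{k+l}r\varpi\Bigr)
$$
lies in $exp$ and has a stabilizer of order $r$. Apply Th. A and Th. B. $\square$

### §3.2 Larger families of manifolds

**Corollary 3.2.1.** *Let the coset be as in (2) of Th. A. For each $n$ there are $n$ closed oriented 3-manifolds which have the same invariants for all simply connected groups at all levels, but pairwise different values of $|\tau_{G/H}|$. If agreement is required for only finitely many groups and levels, the manifolds can be chosen hyperbolic.*

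*Proof.* Add $r$ zero-framed meridians to each component of $L_0$, obtaining a link $L^{(r)}$. A meridian colored $b$ around a component colored $x_i$ contributes $S_{x_ib}/d(x_i)$, and $\sum_b|S_{x_ib}|^2$ does not depend on $x_i$. So the ratio (1.1.1) for $L^{(r)}$ is
$$
\frac{\sum_xL_0(\bar x)\overline{L_0(x)}\prod_i d(x_i)^{-2r}}{\sum_x|L_0(x)|^2\prod_i d(x_i)^{-2r}}.
$$
It is less than $1$, by Th. A and Lemma 1.1.1. As $r\to\infty$ only invertible colorings survive. For these, $L_0(x)$ is a product of monodromies $m(x_i,x_j)$ and equals $L_0(\bar x)$. Hence the ratio tends to $1$, and it lies in $(0,1)$ for large $r$. For such an $r$, take the connected sums of $j$ copies of $M_-(L^{(r)})$ and $n-j$ copies of $M_+(L^{(r)})$, for $1\le j\le n$.

For the second assertion, choose in each manifold a null-homologous knot with hyperbolic exterior (cf. [My]). Perform $1/q$ surgery, where $q$ is a multiple of the orders of all twists in the coset category and in the finitely many other categories. For large $q$ the result is hyperbolic, by Thurston's Dehn surgery theorem.

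This operation does not change the invariants in question. In a suitable surgery presentation, it adds the zero-framed knot, having zero linking with all other components, and a meridian with framing $-q$. Changing that framing to $0$ gives back the original manifold. The change affects neither the colored link invariants nor the signature of the linking matrix. $\square$

### §3.3 Knots and modular invariants

The use of a link with several components in Th. A is necessary. Suppose that $H$ is semisimple and simply connected, and let $X$ be a summand of $F(x)$. Both $\bar X$ and $\kappa'X$ are summands of $F(\bar x)$, so $\bar X\cong\chi\kappa'X$ for some $\chi\in\hat Z$. Thus $K(\bar X)=K(X)$ for every knot $K$. The character $\chi$ depends on $X$, which is why the argument fails for links.

A rational chiral theory always has a full theory with state space $\bigoplus_X X\boxtimes\bar X$. The diagonal modular invariant $\bigoplus_X X\boxtimes X$ is called *physical* if it underlies a Lagrangian algebra in $\mathcal C\boxtimes\mathcal C^{\rm rev}$. By §3.1 of [Da], this happens exactly when $\mathcal C$ has a dualising autoequivalence. Th. A and Cor. 3.1.1 therefore give the following.

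**Corollary 3.3.1.** *The diagonal modular invariant of a standard coset with a resolved fixed point of order at least three is unphysical. For $SU(N)_{k+l}\subset SU(N)_k\times SU(N)_l$ it is physical if and only if $\gcd(N,k,l)\le2$.*

### §3.4 Diagonal cosets of SU(2)

The examples of fixed points singled out in §3.6 of [X] are the diagonal cosets of $SU(2)$ at even levels. By Th. B, toral mutation does not change their invariants. The genus two mutation of [KB], [Lk] and [Ro] does.

**Proposition 3.4.1.** *Let $H=SU(2)_{k+l}\subset G=SU(2)_k\times SU(2)_l$, with $k,l$ even and $(k,l)\ne(2,2)$. There are two closed hyperbolic 3-manifolds which have the same $SU(2)$ invariants at all levels but different values of $|\tau_{G/H}|$.*

*Proof.* Let $\iota$ be the hyperelliptic involution of the surface of genus two, and let $N_\phi$ be the mapping torus of a mapping class $\phi$. In any modular category, the classes acting by $\pm1$ on homology have a linear representation $R$ on the genus two space $V$. For these classes
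$$
\tau(N_\phi)=D\,\mathrm{Tr}\,R(\phi),\tag{3.4.1}
$$
where $D^2$ is the global dimension. The Maslov correction vanishes here: it changes sign under an antisymplectic involution preserving the chosen Lagrangian, and such an involution commutes with $\pm1$.

For $SU(2)$ we have $R(\iota)=1$ at every level. Indeed, $\iota$ fixes the vector of the empty handlebody and preserves every unoriented simple closed curve, and the curve operators generate $V$ from that vector.

For the coset, assume $l\ge4$ and label representations by twice their spin. The labels
$$
x=\bigl(\tfrac k2,\ \tfrac l2-1;\ \tfrac{k+l}2-1\bigr),\qquad v=(0,2;2)
$$
lie in $exp$ and are not fixed, so $F(x)$ and $F(v)$ are simple. The product $v\otimes x$ contains both $x$ and $J\otimes x=(\frac k2,\frac l2+1;\frac{k+l}2+1)$. By (1.2.1), $F(x)$ occurs twice in $F(v)F(x)$.

Decompose $V$ along a theta graph. Each summand is a tensor product of two vertex spaces. Since $\iota$ exchanges the two vertices, it acts on a summand by $f\otimes g\mapsto u(g)\otimes u'(f)$, for certain linear isomorphisms $u,u'$. When the vertex spaces have dimension two, this map is not a scalar. As $R(\iota)$ is unitary, $|\mathrm{Tr}\,R(\iota)|<\dim V$.

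Choose two separating curves which fill the surface, with Dehn twists $t$ and $t'$. Put $\phi=t^qt'^{-q}$, where $q>0$ is a multiple of the orders of all twists in $C(G/H)$. Then $\phi$ acts trivially on homology and by a scalar on the coset space $V$. It is pseudo-Anosov by [Pe], and so is $\iota\phi$. By Thurston's theorem, $N_\phi$ and $N_{\iota\phi}$ are hyperbolic. Formula (3.4.1) shows that they have the required invariants. $\square$

### §3.5 A question

The manifolds in Th. A contain essential tori and have positive first Betti number. Our hyperbolic examples involve only finitely many groups and levels, or only $SU(2)$. Is there a pair of closed hyperbolic manifolds, or of rational homology spheres, which is distinguished by a coset but by no simply connected group at any level? We do not know.
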